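\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\wX}{\widetilde X}
\newcommand{\C}{\mathbb C}
\newcommand{\DB}{\underline\Omega^0}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Supp}{Supp}

\title{Holomorphic Extension for Du Bois Singularities via Stokes' Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a normal complex variety with Du Bois singularities. Tighe and Park proved that $p$-forms on the regular locus of $X$ extend holomorphically to a resolution when $p<\codim_X(X_{\mathrm{sing}})$. We give a short proof in which mixed Hodge modules are replaced by one integration by parts. The same computation recovers Flenner's criterion and the extension theorems of Kebekus-Schnell for normal algebraic varieties.
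\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Extension Problem}
Let $X$ be a normal complex algebraic variety of dimension $n$, with singular locus $\Sigma$ and regular locus $\iota:U\hookrightarrow X$. Take a log-resolution $\pi:\wX\to X$ which is an isomorphism over $U$, and put $E=\pi^{-1}(\Sigma)_{\mathrm{red}}$. Restriction to $U$ gives inclusions
\[
\pi_*\Omega^p_{\wX}\subset \pi_*\Omega^p_{\wX}(\log E)\subset \Omega_X^{[p]}:=\iota_*\Omega_U^p .
\]
One says that \textit{holomorphic extension} holds in degree $p$ if the first sheaf equals $\Omega_X^{[p]}$, and that \textit{logarithmic extension} holds if the second one does.

Building on work of van Straten-Steenbrink \cite{vSS85}, Flenner \cite{Fle88} proved holomorphic extension for $p<\codim_X(\Sigma)-1$, with no hypothesis on the singularities. It holds in every degree for klt singularities \cite{GKKP11} and for rational singularities \cite{KS21}. The last result comes from a descent theorem of Kebekus-Schnell: each of the two extension properties passes from a given degree to all lower degrees \cite[Theorems 1.4 and 1.5]{KS21}. See \cite{Kaw26} for recent work on descent in positive characteristic.

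\subsection{The Du Bois Case}
For Du Bois singularities, the poles are always logarithmic.

\begin{theorem}[{\cite[Theorem 4.1]{GK14}, \cite[Theorem 1.1]{Tig23}}]\label{thm:log}
A normal complex algebraic variety with Du Bois singularities satisfies logarithmic extension in every degree.
\end{theorem}

Moreover, Flenner's range improves by one.

\begin{theorem}[{\cite[Theorem 1.2]{Tig23}, \cite[Theorem 1.1]{Par23}}]\label{thm:main}
Let $X$ be a normal complex algebraic variety with Du Bois singularities and singular locus $\Sigma$. Then $\pi_*\Omega^p_{\wX}=\Omega_X^{[p]}$ for every resolution of singularities $\pi:\wX\to X$ and every $0\le p<\codim_X(\Sigma)$.
\end{theorem}

The purpose of this paper is to give a simple proof of Theorem \ref{thm:main}. We reprove Theorem \ref{thm:log} on the way.

The proofs of Tighe and Park both build on the methods of \cite{KS21}, and hence on Saito's mixed Hodge modules and the decomposition theorem. That theory also gives refinements which we do not consider: a support estimate for the intersection Hodge module in \cite{Tig23}, and a version with $\Sigma$ replaced by the non-rational locus in \cite{Par23}. Our proof uses resolution of singularities, Grothendieck duality, two formal properties of the Du Bois complex, and Stokes' theorem. It needs no Hodge modules, no Kodaira-type vanishing, no hyperplane sections, and none of the extension theorems above.

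\subsection{An Extension Criterion from Stokes' Theorem}
Suppose $X$ is affine, put $r=\dim\Sigma$, and choose functions $f_1,\dots,f_r$ on $X$ which define a finite map $\Sigma\to\C^r$. For a form $\beta$ on $U$ of degree less than $n$, we prove two statements, valid for arbitrary normal singularities:
\begin{enumerate}[label=\normalfont(\Alph*)]
\item If $d\beta$ and all $df_j\wedge\beta$ are logarithmic on $\wX$, then so is $\beta$ (Proposition \ref{prop:A}).
\item If $\beta$ is logarithmic and all $df_j\wedge\beta$ are holomorphic on $\wX$, then $\beta$ is holomorphic on $\wX$ (Proposition \ref{prop:B}).
\end{enumerate}
The Du Bois hypothesis serves only to make $n$-forms logarithmic. By (A), all forms are then logarithmic. If $p<n-r$, a $p$-form can be multiplied by all of the $df_j$ without reaching degree $n$, and (B) removes these factors one at a time.

Both statements come from the fact that $\wX$ has a K\"ahler form which equals $i\partial\bar\partial\psi$ on $U$, where $\psi$ has logarithmic singularities along $E$. We integrate by parts against the weight $e^{s\psi}$ and take $s>0$ small.

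\subsection{Relation to Earlier Methods}
The treatment of $n$-forms in \S\ref{subsec:KSS} is due to Kov\'acs-Schwede-Smith \cite{KSS10} and is also the first step in \cite{Tig23}. The idea of testing a form through its derivative and its products with K\"ahler differentials is that of \cite[Theorems 1.1 and 1.2]{KS21}, and (A) is a variant of the second of those theorems. For isolated singularities, the use of the derivative goes back to \cite{vSS85}. Our estimates are elementary instances of the weighted Bochner technique; compare \cite{Siu82} and \cite{DF83}, and see \cite{Ohs97} for transcendental methods applied to isolated singularities. The first half of the proof of (B) is close in spirit to Noguchi's analytic proof \cite{Nog95} of Deligne's theorem that logarithmic forms on a compact K\"ahler manifold are closed.

Our contribution is to show that such estimates suffice for the extension problem. Kebekus and Schnell raise the question of an analytic proof of their criterion in \cite[\S1.2]{KS21}.

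\section{Preliminaries}

\subsection{Notation}\label{subsec:notation}
The sheaf $\pi_*\Omega^p_{\wX}$ does not depend on the resolution, and $\pi_*\Omega^p_{\wX}(\log E)$ does not depend on the log-resolution, since any two are dominated by a third. Both theorems are local on $X$, and shrinking $X$ does not decrease $\codim_X(\Sigma)$. So from now on $X\subset\C^N$ is a normal irreducible affine variety of dimension $n$ with $\Sigma\neq\emptyset$. We put $r=\dim\Sigma\le n-2$.

By \cite{Hir64}, we may take $\pi$ to be a composition of blow-ups with centers over $\Sigma$, such that $E$ is a simple normal crossing divisor. Such a composition is the blow-up of a single ideal $(g_0,\dots,g_m)$ with zero set $\Sigma$ \cite[Tag 080B]{Stacks}. We identify $U$ with $\wX\setminus E$. By Noether normalization, we can fix a morphism $f=(f_1,\dots,f_r):X\to\C^r$ whose restriction to $\Sigma$ is finite.

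A \textit{$q$-form} means an algebraic section $\beta\in H^0(U,\Omega_U^q)$, viewed as a rational form on $\wX$. We call it \textit{holomorphic} if it has no pole along $E$, and \textit{logarithmic} if it is a section of $\Omega^q_{\wX}(\log E)$. The latter holds exactly when $\beta$ and $d\beta$ have at most simple poles along $E$ \cite[\S2]{EV92}.

\subsection{Two Properties of the Du Bois Complex}
Every reduced complex scheme $Z$ of finite type carries a complex $\DB_Z\in \mathrm D^b_{\mathrm{coh}}(Z)$, the zeroth graded piece of its Du Bois complex \cite{DB81}. By definition, $Z$ has \textit{Du Bois singularities} when $\mathscr O_Z\to\DB_Z$ is a quasi-isomorphism. We use the following standard facts.
\begin{enumerate}[label=\normalfont(D\arabic*)]
\item\label{D1} (\cite[4.11]{DB81}; see also \cite[\S3]{KSS10}.) There is an exact triangle
\[
\mathbf R\pi_*\mathscr O_{\wX}(-E)\to\DB_X\to\DB_\Sigma\xrightarrow{+1}.
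\]
\item\label{D2} (\cite[V, 3.6]{GNPP88}.) $\dim\Supp\mathscr H^k\DB_Z\le\dim Z-k$ for all $k$.
\end{enumerate}

\section{Stokes' Theorem and Forms on the Resolution}

\subsection{A K\"ahler Potential}
The blow-up $\wX$ is a closed submanifold of $\C^N\times\mathbb P^m$. The Euclidean and Fubini-Study metrics induce a K\"ahler form $\omega$ on $\wX$, and on $U$ we have
\[
\omega=i\partial\bar\partial\psi,\qquad \psi=|z|^2+\log\big(|g_0|^2+\dots+|g_m|^2\big).
\]
The functions $g_0,\dots,g_m$ generate the ideal of a divisor on $\wX$ with support $E$. Hence, in local coordinates with $E=\{y_1\cdots y_l=0\}$,
\begin{equation}\label{eq:psi}
\psi=a_1\log|y_1|^2+\dots+a_l\log|y_l|^2+(\text{a smooth function}),\qquad a_k>0.
\end{equation}
For smooth $(k,0)$-forms $u,v$, define $\langle u,v\rangle$ and $|u|^2=\langle u,u\rangle$ by
\[
\langle u,v\rangle\,\omega^n=i^{k^2}u\wedge\bar v\wedge\omega^{n-k}.
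\]
In a unitary coframe this is a positive constant times $\sum_J u_J\bar v_J$, so it is a smooth Hermitian metric on $\Omega^k_{\wX}$. Functions are integrated over $U$ against $\omega^n$, and local integrability always refers to $\wX$.

If $\beta$ has a pole of order $b$ along $\{y_k=0\}$, then $e^{s\psi}|\beta|^2$ is comparable to $|y_k|^{2(sa_k-b)}$ near a general point of this divisor. This is integrable only if $b<1+sa_k$. Therefore:
\begin{enumerate}[label=\normalfont(P\arabic*)]
\item\label{P1} If $|\beta|^2$ is locally integrable, then $\beta$ is holomorphic.
\item\label{P2} If $e^{s\psi}|\beta|^2$ is locally integrable for all $s>0$, then $\beta$ has at most simple poles.
\end{enumerate}
Call a smooth form $u$ on $U$ \textit{moderate} if $|u|=O(|y_1\cdots y_l|^{-1})$ near each point of $E$. By \eqref{eq:psi}:
\begin{enumerate}[label=\normalfont(P\arabic*),start=3]
\item\label{P3} If $u$ is moderate, then $|u|$ is locally integrable, and so is $e^{s\psi}|u|^2$ for all $s>0$.
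\item\label{P4} If $\beta$ is logarithmic, then $\beta$, $d\beta$ and $\partial\psi\wedge\beta$ are moderate.
\end{enumerate}
For the last assertion, note that $\partial\psi-\sum a_k\,dy_k/y_k$ is smooth and that each $(dy_k/y_k)\wedge\beta$ has logarithmic poles.

\subsection{Cutoff Functions}
We need one cutoff at infinity and one along $E$.

\begin{lemma}\label{lem:cutoff}
For every compact set $K\subset\wX$, there is a smooth function $\chi:\wX\to[0,1]$ with compact support such that $\chi=1$ on $K$ and, in a neighborhood of $E$, the form $\partial\chi$ is a combination of $df_1,\dots,df_r$ with smooth coefficients.
\end{lemma}

\begin{proof}
Take a bump function $\chi_1$ on $\C^r$ equal to $1$ on $f(\pi(K))$. The set $L=\Sigma\cap f^{-1}(\Supp\chi_1)$ is compact because $f|_\Sigma$ is finite. Take a bump function $\chi_2$ on $\C^N$ equal to $1$ near $L\cup\pi(K)$, and let $\chi$ be the pullback of $\chi_2\cdot(\chi_1\circ f)$ by the proper map $\pi$. Near each point of $\Sigma$, either $\chi_2\equiv1$ or $\chi_1\circ f\equiv0$. Thus $\chi=\chi_1\circ f\circ\pi$ near $E$, and the chain rule applies.
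\end{proof}

Next, fix a smooth nondecreasing function $\rho:\mathbb R\to[0,1]$ with $\rho=0$ on $(-\infty,0]$ and $\rho=1$ on $[1,\infty)$. For $\nu\in\mathbb N$, put
\[
\rho_\nu=\rho(\psi+\nu),\qquad \rho_\nu'=\rho'(\psi+\nu).
\]
These functions are nonnegative, uniformly bounded, and vanish near $E$. As $\nu\to\infty$, we have $\rho_\nu\nearrow1$ and $\rho'_\nu\to0$ pointwise on $U$.

\subsection{Integration by Parts}

\begin{lemma}\label{lem:stokes}
Let $\beta$ be a $q$-form with $q<n$, and put $\theta=\partial\psi\wedge\beta$. For every smooth function $\eta$ with compact support in $U$,
\begin{align}
\int\langle\partial(\eta\beta),d\beta\rangle&=0,\label{eq:S1}\\
\int\langle\partial(\eta\beta),\theta\rangle+\int\eta|\beta|^2&=0.\label{eq:S2}
\end{align}
\end{lemma}

\begin{proof}
For a smooth $(q+1,0)$-form $v$ on $U$, the form $\eta\beta\wedge\bar v\wedge\omega^{n-q-1}$ has type $(n-1,n)$ and compact support. Since $\omega$ is closed, Stokes' theorem gives
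\[
\int_U\partial(\eta\beta)\wedge\bar v\wedge\omega^{n-q-1}
=(-1)^{q+1}\int_U\eta\beta\wedge\partial\bar v\wedge\omega^{n-q-1}.
\]
For $v=d\beta$ we have $\partial\bar v=0$, which proves \eqref{eq:S1}. For $v=\theta$ we have $\partial\bar v=\partial\bar\partial\psi\wedge\bar\beta=-i\omega\wedge\bar\beta$. Multiplying by $i^{(q+1)^2}$ gives \eqref{eq:S2}, because $i^{(q+1)^2}(-1)^{q+1}(-i)=-i^{q^2}$.
\end{proof}

\section{Logarithmic Extension}

\subsection{Top Degree, after Kov\'acs-Schwede-Smith}\label{subsec:KSS}
We recall the argument of \cite[Lemma 3.6 and Theorem 3.8]{KSS10}; compare \cite[Lemma 4.1]{Tig23}.

\begin{lemma}\label{lem:top}
If $X$ has Du Bois singularities, then every $n$-form is logarithmic.
\end{lemma}

\begin{proof}
Let $\mathbb D=\mathbf R\mathscr Hom(-,\omega_X^\bullet)$, where the dualizing complex is normalized by $\omega_X^\bullet|_U=\Omega_U^n[n]$. For a coherent sheaf $\mathscr G$, the cohomology of $\mathbb D(\mathscr G)$ lies in degrees $\ge-\dim\Supp\mathscr G$. By \ref{D2}, each $\mathbb D\big((\mathscr H^k\DB_\Sigma)[-k]\big)$ therefore has cohomology in degrees $\ge-(r-k)-k=-r$, and hence so does $\mathbb D(\DB_\Sigma)$.

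Since $\DB_X\cong\mathscr O_X$, Grothendieck duality turns \ref{D1} into an exact triangle
\[
\mathbb D(\DB_\Sigma)\to\omega_X^\bullet\to\mathbf R\pi_*\Omega^n_{\wX}(\log E)[n]\xrightarrow{+1}.
\]
As $r\le n-2$, the first term has no cohomology in degrees $-n$ and $-n+1$. Thus $\pi_*\Omega^n_{\wX}(\log E)$ is isomorphic to the canonical sheaf $\mathscr H^{-n}\omega_X^\bullet$ of the normal variety $X$. In particular it is reflexive, so its sections over $U$ extend to $X$.
\end{proof}

\subsection{Lowering the Degree}

\begin{proposition}\label{prop:A}
Let $\beta$ be a $q$-form with $q<n$. If $d\beta$ and $df_1\wedge\beta,\dots,df_r\wedge\beta$ are logarithmic, then $\beta$ is logarithmic.
\end{proposition}

\begin{proof}
Take $K$ and $\chi$ as in Lemma \ref{lem:cutoff}. By hypothesis, the form $\gamma=\chi\,d\beta+2\,\partial\chi\wedge\beta$ is moderate, and it vanishes outside $\Supp\chi$. Fix $s>0$, and put $\theta=\partial\psi\wedge\beta$ and $\eta=\chi^2\rho_\nu e^{s\psi}$. Then
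\[
\partial(\eta\beta)=e^{s\psi}\big(\rho_\nu\chi\gamma+(s\rho_\nu+\rho_\nu')\chi^2\theta\big),
\]
so \eqref{eq:S2} gives
\begin{align*}
\int e^{s\psi}\big(\rho_\nu|\chi\beta|^2+(s\rho_\nu+\rho'_\nu)|\chi\theta|^2\big)
&=-\int e^{s\psi}\rho_\nu\langle\gamma,\chi\theta\rangle\\
&\le\int e^{s\psi}\rho_\nu\Big(s|\chi\theta|^2+\frac1{4s}|\gamma|^2\Big).
\end{align*}
All integrands have compact support in $U$. Cancel the terms $s\rho_\nu|\chi\theta|^2$, discard the nonnegative term containing $\rho_\nu'$, and let $\nu\to\infty$. By monotone convergence and \ref{P3},
\[
\int e^{s\psi}|\chi\beta|^2\le\frac1{4s}\int e^{s\psi}|\gamma|^2<\infty.
\]
Since $K$ and $s$ are arbitrary, $\beta$ has at most simple poles by \ref{P2}. So does $d\beta$, by hypothesis. Hence $\beta$ is logarithmic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
All $n$-forms are logarithmic by Lemma \ref{lem:top}. If $q<n$ and all $(q+1)$-forms are logarithmic, then so are all $q$-forms by Proposition \ref{prop:A}.
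\end{proof}

\section{Holomorphic Extension}

\subsection{Removing Logarithmic Poles}
This subsection does not use the Du Bois hypothesis.

\begin{proposition}\label{prop:B}
Let $\beta$ be a logarithmic $q$-form with $q<n$. If $df_1\wedge\beta,\dots,df_r\wedge\beta$ are holomorphic, then $\beta$ is holomorphic.
\end{proposition}

\begin{proof}
Take $K$ and $\chi$ as in Lemma \ref{lem:cutoff}. By hypothesis $\partial\chi\wedge\beta$ is bounded, and by \ref{P4} the forms $\beta$, $d\beta$ and $\theta=\partial\psi\wedge\beta$ are moderate. For $0<s\le1$, apply Lemma \ref{lem:stokes} with $\eta=\chi\rho_\nu e^{s\psi}$, for which
\[
\partial(\eta\beta)=e^{s\psi}\big(\rho_\nu\,\partial\chi\wedge\beta+\rho_\nu\chi\,(d\beta+s\theta)+\rho_\nu'\chi\theta\big).
\]
Let $\nu\to\infty$. By \ref{P3} and dominated convergence,
\begin{align}
\int\chi e^{s\psi}\langle d\beta+s\theta,d\beta\rangle
&=-\int e^{s\psi}\langle\partial\chi\wedge\beta,d\beta\rangle,\label{eq:B1}\\
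\int\chi e^{s\psi}\big(\langle d\beta+s\theta,\theta\rangle+|\beta|^2\big)
&=-\int e^{s\psi}\langle\partial\chi\wedge\beta,\theta\rangle.\label{eq:B2}
\end{align}
Both right-hand sides are bounded independently of $s$. Indeed, on $\Supp\chi$ the functions $e^{s\psi}\le1+e^\psi$ and $|\partial\chi\wedge\beta|$ are bounded, while $|d\beta|$ and $|\theta|$ are integrable by \ref{P3}.

Adding $s$ times \eqref{eq:B2} to \eqref{eq:B1}, we find
\[
\int\chi e^{s\psi}\big(|d\beta+s\theta|^2+s|\beta|^2\big)=O(1)\qquad\text{as }s\to0.
\]
By Fatou's lemma, $\int\chi|d\beta|^2<\infty$. Since $K$ is arbitrary, $d\beta$ is holomorphic by \ref{P1}.

In particular, $d\beta$ is bounded on $\Supp\chi$, so the term $\int\chi e^{s\psi}\langle d\beta,\theta\rangle$ in \eqref{eq:B2} is also bounded independently of $s$. What remains of \eqref{eq:B2} is
\[
\int\chi e^{s\psi}\big(s|\theta|^2+|\beta|^2\big)=O(1)\qquad\text{as }s\to0.
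\]
Fatou's lemma now gives $\int\chi|\beta|^2<\infty$, and $\beta$ is holomorphic by \ref{P1}.
\end{proof}

The following consequence contains \cite[Theorem 1.7]{Tig23}.

\begin{corollary}\label{cor:loghol}
Every logarithmic form $\alpha$ of degree $p<n-r$ is holomorphic.
\end{corollary}

\begin{proof}
For $J\subset\{1,\dots,r\}$, put $\alpha_J=\big(\bigwedge_{j\in J}df_j\big)\wedge\alpha$. This is a logarithmic form of degree at most $p+r<n$. We show that it is holomorphic by descending induction on $|J|$. If $j\in J$, then $df_j\wedge\alpha_J=0$. If $j\notin J$, then $df_j\wedge\alpha_J=\pm\alpha_{J\cup\{j\}}$ is holomorphic by induction. So $\alpha_J$ is holomorphic by Proposition \ref{prop:B}. The case $J=\emptyset$ is the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
After the reductions of \S\ref{subsec:notation}, we must show that every form of degree $p<\codim_X(\Sigma)=n-r$ is holomorphic. Such a form is logarithmic by Theorem \ref{thm:log}, and hence holomorphic by Corollary \ref{cor:loghol}. \qed

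\subsection{A Remark on the Theorems of Kebekus-Schnell and Flenner}
Let $X$ be as in \S\ref{subsec:notation}, with arbitrary normal singularities. Propositions \ref{prop:A} and \ref{prop:B} combine to give the following.

\begin{corollary}\label{cor:hol}
A form $\beta$ of degree less than $n$ is holomorphic if $d\beta$ and $df_1\wedge\beta,\dots,df_r\wedge\beta$ are holomorphic. \qed
\end{corollary}

By Corollary \ref{cor:hol} and Proposition \ref{prop:A}, each extension property passes from degree $q+1\le n$ to degree $q$. This is \cite[Theorems 1.4 and 1.5]{KS21} for normal algebraic varieties.

Finally, let $\alpha$ be any form of degree $p<n-r-1$, and define $\alpha_J$ as above. The forms $d\alpha_J$ are closed and have degree less than $n$, and $df_j\wedge d\alpha_J$ is either $0$ or $\pm d\alpha_{J\cup\{j\}}$ with $j\notin J$. By Corollary \ref{cor:hol} and descending induction on $|J|$, all $d\alpha_J$ are holomorphic. The same induction then applies to the $\alpha_J$. Thus $\alpha$ is holomorphic, which is Flenner's criterion.

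\end{document}
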